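\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Risk}{\mathcal R}
\newcommand{\Worst}{\mathcal W}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\spn}{\operatorname{span}}

\title{Exact Minimax Bounds for Stochastic Gradient Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
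\maketitle

\begin{abstract}
We study strongly convex stochastic problems with smooth convex components, when the gradient noise is controlled only at the solution. We compute the minimax mean squared error exactly, for every number of iterations, condition number and noise level. It is attained by the last iterate of plain Stochastic Gradient Descent (SGD), with explicit step-sizes that do not depend on the horizon. Hence no algorithm that queries each sample once improves on SGD by any amount, whether it uses momentum, averaging, adaptivity, function values or proximal steps. We also find the exact worst case of SGD with constant or decreasing step-sizes above the noise floor, and all achievable pairs of bias and variance coefficients. When each component is strongly convex, we prove that the rate of gradient descent is exactly minimax under interpolation, and we identify the sample complexity with its leading constants at every noise level. All the lower bounds come from squared distances to randomly oriented cones.
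\end{abstract}

\section{Introduction}

Let $\{f_i\}_{i\in\mathcal I}$ be convex $L$-smooth functions on $\R^d$, and let $\mathcal D$ be a distribution on $\mathcal I$. We are interested in
\[
\min_{x\in\R^d} f(x),\qquad f=\E_{i\sim\mathcal D}[f_i],
\]
when $f$ is $\mu$-strongly convex, with minimizer $x_*$ and condition number $\kappa=L/\mu$. Stochastic Gradient Descent \cite{RM} draws independent indices $i_t\sim\mathcal D$ and iterates
\begin{equation}\tag{SGD}\label{SGD}
x_{t+1}=x_t-\gamma_t\nabla f_{i_t}(x_t),
\end{equation}
with deterministic step-sizes $\gamma_t\ge0$. We impose no uniform bound on the variance. The noise enters only through $\sigma_*^2=\E\|\nabla f_i(x_*)\|^2$, and $\sigma_*=0$ is the interpolation regime.

\textbf{Complexity of SGD.} Guarantees in this setting usually read
\begin{equation}\label{eq:bv}
\E\|x_T-x_*\|^2\le \mathrm{Bias}\cdot\|x_0-x_*\|^2+\mathrm{Variance}\cdot\sigma_*^2 .
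\end{equation}
Cortild, Ketels, Peypouquet and Garrigos \cite{CKPG} ask which bounds for SGD are best possible. For constant step-sizes, they obtain bounds whose bias matches the worst case of gradient descent. They leave open the optimality of the variance term, the sharp complexity, and the case of varying step-sizes.

A more basic question lies behind these: \emph{what is the smallest error that any algorithm can guarantee, and how far is SGD from it?} In deterministic optimization the answer is known exactly, and the optimal methods use momentum \cite{Drori,DT,TD}. To our knowledge, in the present setting it was known only in limiting cases or up to unspecified or large constants.

\textbf{Contributions.} Suppose that $\|x_0-x_*\|\le D$ and $\sigma_*\le\sigma$, and define
\begin{equation}\label{eq:main}
r_0=D,\qquad \frac1{r_{t+1}^2}=\frac1{r_t^2}+\frac1{\big(\sigma/\mu+\sqrt{\kappa-1}\;r_t\big)^2},
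\qquad \gamma_t=\frac1\mu\Big(1-\frac{r_{t+1}^2}{r_t^2}\Big).
\end{equation}
Our main result, Theorem~\ref{T:main}, states that \emph{the minimax mean squared error after $T$ stochastic gradients equals $r_T^2$, and that SGD with these step-sizes attains it for all $T$ at once}. The lower bound covers all randomized algorithms, with no span or memory restriction. It also covers the stochastic proximal oracle (Theorem~\ref{T:prox}).

It follows that the number of samples needed to reach an error $\varepsilon<D^2$ is
\begin{equation}\label{eq:M}
(\kappa-1)\log\frac{D^2}{\varepsilon}
+\frac{4\sigma\sqrt{\kappa-1}}{\mu}\Big(\frac1{\sqrt\varepsilon}-\frac1D\Big)
+\frac{\sigma^2}{\mu^2}\Big(\frac1\varepsilon-\frac1{D^2}\Big),
\end{equation}
up to an additive term between $0$ and $1+\log(D^2/\varepsilon)$. The middle term is an interaction between bias and variance that no algorithm can avoid. We also compute the exact worst case of SGD with constant or decreasing step-sizes, started above the noise floor (Theorem~\ref{T:worst}). Finally, we characterize all the bounds \eqref{eq:bv} that some algorithm can satisfy (Corollary~\ref{C:frontier}).

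We then turn to the smaller class studied in \cite{CKPG}, where every $f_i$ is $\mu$-strongly convex. Under interpolation, the minimax error is exactly $\big(\frac{L-\mu}{L+\mu}\big)^{2T}D^2$, so that acceleration is impossible. With noise we obtain the sample complexity with sharp leading constants, though not the exact risk (Theorem~\ref{T:strong}). For every constant step-size we also find the exact noise floor (Theorem~\ref{T:floor}).

All these results measure the squared distance to the solution, are worst-case over the dimension, and assume that each sampled function is queried once.

\textbf{Proof Strategy.} The gradient noise has one part that is present at $x_*$ and another that grows with the distance to $x_*$. The upper bound adds their standard deviations through Minkowski's inequality, which is tight only if the two parts point in the same direction. We build a problem where they do so, asymptotically in the dimension, at every point. Each component is the squared distance to a circular cone with apex $x_*$ and a random axis, tilted linearly along that same axis. The average is an isotropic quadratic. A stochastic gradient at $x$ is then close to
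\[
\mu(x-x_*)+\big(\sigma+\sqrt{\mu(L-\mu)}\,\|x-x_*\|\big)\,\xi ,
\]
with $\xi$ a fresh random unit vector. A query is more informative when it is closer to $x_*$, and an algorithm cannot query closer than its current uncertainty. A symmetry argument turns this observation into \eqref{eq:main}.

\textbf{Related Work.} The analysis of SGD through $\sigma_*^2$ began with \cite{BM} and was developed in \cite{NSW,Gower,Stich,CKPG}. The closest lower bound is that of Nguyen, Nguyen and van Dijk \cite{NNvD}. It applies to SGD with diminishing step-sizes and matches known upper bounds within a factor $32$. Lower bounds for general algorithms, such as \cite{NY,ABRW,WS21}, identify rates up to constants, and the efficiency of averaging \cite{PJ} is asymptotic.

Two limiting cases of \eqref{eq:main} are classical. For $\sigma=0$, the rate $(1-1/\kappa)^T$ is matched by a problem whose only nonzero component is drawn with probability $1/\kappa$. For $\kappa=1$, one recovers Pinsker's bound for a high-dimensional mean \cite{Pinsker}. Guille-Escuret et al.\ \cite{GE} prove that gradient descent is exactly optimal on a deterministic class of nonconvex functions, which parallels our result under interpolation.

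Several of our tools are borrowed. Step-sizes that greedily minimize a recursive error bound appear in \cite{YNS}. Randomly rotated instances are standard in oracle lower bounds \cite{NY,WS16}. Tracking what each query reveals about a hidden vector is the approach of \cite{SER,CMW}. Mean squared distances to random cones are studied in \cite{ALMT}. We believe that the tilted cone problem and the exact formulas are new.

\textbf{Note on Recent Work.} Grimmer and Shen \cite{GS} obtain exact worst cases and optimal schedules for SGD on convex problems with uniformly bounded variance. Bai and Zhou \cite{BZ} obtain exact worst cases for short-step schedules on strongly convex problems, in a model where long steps can help. Both works compare schedules of SGD with each other. The last-iterate bounds of \cite{ASSK,SK} concern function values in the merely convex case, which we do not treat.

\textbf{Paper Organization.} Section~\ref{S:prelim} fixes the model. Section~\ref{S:reduce} reduces both upper and lower bounds to a scalar recursion. Sections~\ref{S:convex} and~\ref{S:strong} treat convex and strongly convex components, and Section~\ref{S:prox} treats proximal steps. The longer proofs are in Appendix~\ref{A}.

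\section{Preliminaries}\label{S:prelim}

\begin{problem}[Main problem]
Minimize $f=\E[f_i]$ over $\R^d$. Here the $f_i$ are differentiable, $(i,x)\mapsto f_i(x)$ is measurable, $f$ is finite, and $\nabla f=\E[\nabla f_i]$.
\end{problem}

Throughout, we fix constants $0<\mu<L$, $m\in[0,\mu]$, $D>0$ and $\sigma\ge0$.

\begin{assumption}[Smoothness, convexity and noise]\label{Ass}
Each $f_i$ is $L$-smooth and $m$-strongly convex, and $f$ is $\mu$-strongly convex. The minimizer satisfies $\|x_0-x_*\|\le D$ and $\sigma_*\le\sigma$.
\end{assumption}

The case $m=0$ is the standard setting of \cite{BM,NSW}. The case $m=\mu$ is the strongly convex setting of \cite{CKPG}.

\begin{definition}[Algorithms and risks]
An \emph{algorithm} knows $d$, $x_0$, $T$ and all the constants above. For $t=0,\dots,T-1$, it chooses a point $q_t\in\R^d$ as a Borel function of the previous answers and of an independent random seed. It then receives $f_{i_t}(q_t)$ and $\nabla f_{i_t}(q_t)$, for a fresh and undisclosed index $i_t\sim\mathcal D$. Its output $q_T$ is chosen in the same way. We set
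\[
\Risk_T=\sup_{d\ge1}\ \inf_{\text{algorithms}}\ \sup_{\text{problems}}\E\|q_T-x_*\|^2,
\qquad
\Worst_T=\sup_{d\ge1}\ \sup_{\text{problems}}\E\|x_T-x_*\|^2 .
\]
The problems range over Assumption~\ref{Ass}, and $x_T$ is generated by \eqref{SGD} with given step-sizes. For $0<\varepsilon<D^2$, the \emph{sample complexity} is $T_\varepsilon=\min\{T:\Risk_T\le\varepsilon\}$.
\end{definition}

A mini-batch of size $n$ counts as $n$ queries. We use smoothness through the following standard fact \cite[Theorems 2.1.5 and 2.1.12]{Nesterov}.

\begin{lemma}[Cocoercivity]\label{L:coco}
If $f_i$ is $L$-smooth and $m$-strongly convex, then $e=x-y$ and $h=\nabla f_i(x)-\nabla f_i(y)$ satisfy $\|h\|^2+mL\|e\|^2\le(L+m)\langle h,e\rangle$.
\end{lemma}

\section{Reducing Upper and Lower Bounds to a Scalar Recursion}\label{S:reduce}

Given $w\colon(0,\infty)\to(0,\infty)$, we call \emph{$w$-sequence} the sequence defined by
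\[
r_0=D,\qquad r_{t+1}^{-2}=r_t^{-2}+w(r_t)^{-2}.
\]
For $a\in[\mu,L]$ and $r,\gamma\ge0$, we set $\beta(a)=\sqrt{(a-m)(L-a)}$ and
\begin{align}
\Psi(r,\gamma,a)&=(1-\gamma a)^2r^2+\gamma^2\big(\sigma+\beta(a)r\big)^2\label{eq:Psi}\\
&=r^2\big[1-2\gamma a+\gamma^2((L+m)a-Lm)\big]+2\gamma^2\sigma r\beta(a)+\gamma^2\sigma^2.\notag
\end{align}
The first line shows that $\Psi$ is nondecreasing in $r$ and convex in $\gamma$. The second shows that it is concave in $a$.

\subsection{Upper Bounds from a One-Step Inequality}

\begin{lemma}[One step of SGD]\label{L:step}
Let Assumption~\ref{Ass} hold. If $\E\|x_t-x_*\|^2\le r^2$, then
\[
\E\|x_{t+1}-x_*\|^2\le\max_{a\in[\mu,L]}\Psi(r,\gamma_t,a).
\]
\end{lemma}

\begin{proof}
Write $e=x_t-x_*$, $\zeta=\nabla f_{i_t}(x_*)$ and $h=\nabla f_{i_t}(x_t)-\zeta$. These are square integrable, since $\|h\|\le L\|e\|$. By monotonicity in $r$ we may assume $r^2=\E\|e\|^2$. The case $r=0$ is immediate, so let $r>0$ and put $a=\E\langle h,e\rangle/r^2$.

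As $i_t$ is independent of $x_t$, we have $\E\langle\zeta,e\rangle=0$ and $\E\langle h,e\rangle=\E\langle\nabla f(x_t),e\rangle$. Hence $a\in[\mu,L]$, and Lemma~\ref{L:coco} gives
\[
\E\|h-ae\|^2=\E\|h\|^2-a^2r^2\le\beta(a)^2r^2 .
\]
In the decomposition $x_{t+1}-x_*=(1-\gamma_ta)e-\gamma_t(h-ae+\zeta)$, the two terms are orthogonal in $L^2$. By Minkowski's inequality, $\E\|h-ae+\zeta\|^2\le(\beta(a)r+\sigma)^2$, which concludes.
\end{proof}

\begin{theorem}[Upper bound]\label{T:upper}
Let Assumption~\ref{Ass} hold, and put $w_a(r)=(\sigma+\beta(a)r)/a$. Let $(r_t)$ be the $w$-sequence of a function $w\ge\max_{a\in[\mu,L]}w_a$. Let $a_t\in[\mu,L]$ maximize $a\mapsto w_a(r_t)$, and set
\[
\gamma_t=\frac1{a_t}\cdot\frac{r_t^2}{r_t^2+w_{a_t}(r_t)^2}.
\]
Then \eqref{SGD} satisfies $\E\|x_t-x_*\|^2\le r_t^2$ for every $t$.
\end{theorem}

\begin{proof}
Fix $r=r_t$. For each $a$, the function $\gamma\mapsto\Psi(r,\gamma,a)$ has the unique minimizer $\frac1a\frac{r^2}{r^2+w_a(r)^2}\in[0,1/\mu]$. Its minimum is $\frac{r^2w_a(r)^2}{r^2+w_a(r)^2}$, and this is largest at $a=a_t$. By the minimax theorem for convex--concave functions on $[0,1/\mu]\times[\mu,L]$, the pair $(\gamma_t,a_t)$ is a saddle point. Therefore $\max_a\Psi(r_t,\gamma_t,a)=\Psi(r_t,\gamma_t,a_t)\le r_{t+1}^2$. We conclude by induction with Lemma~\ref{L:step}.
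\end{proof}

\subsection{Lower Bounds from Random Cones}

Fix an angle $\alpha\in(0,\pi/2)$ and a radius $\rho\ge0$. We allow $\rho>0$ only when $m>0$ and $\sigma>0$. For a unit vector $\xi\in\R^d$, write $e_\perp=e-\langle e,\xi\rangle\xi$ and consider the closed convex set
\[
K_\xi=\big\{e\in\R^d:\ \langle e,\xi\rangle\cos\alpha+(\|e_\perp\|-\rho)_+\sin\alpha\le0\big\}.
\]
It is a circular cone with axis $-\xi$, whose tip is flattened when $\rho>0$. The \emph{cone problem} with solution $x_*$ is indexed by $\xi$, drawn uniformly from the unit sphere, and has components
\begin{equation}\label{eq:cone}
f_\xi(x)=\frac m2\|e\|^2+\frac{L-m}2\dist^2(e,K_\xi)+\sigma\langle\xi,e\rangle,\qquad e=x-x_* .
\end{equation}
Its gradients are described by the two functions
\[
A(r)=m+(L-m)\sin^2\!\alpha\,(1-\rho/r)_+,\qquad
B(r)=\sigma+(L-m)\sin\alpha\cos\alpha\,(r-\rho)_+ .
\]
When $\rho=0$, the function $A$ is a constant $a\in(m,L)$, and $B(r)=\sigma+\sqrt{(a-m)(L-a)}\,r$.

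\begin{lemma}[Cone problems]\label{L:cone}
The problem \eqref{eq:cone} has the following properties.
\begin{enumerate}
\item Each $f_\xi$ is $L$-smooth and $m$-strongly convex, $x_*$ minimizes $f$, and $\sigma_*=\sigma$.
\item If $\rho=0$, then $f(x)=\frac{a_d}2\|x-x_*\|^2$, where $a_d\to a=m+(L-m)\sin^2\alpha$ as $d\to\infty$.
\item There is a constant $C$, independent of $d$, such that the following holds. If $r=\|e\|>0$ and $|\langle e,\xi\rangle|\le\delta r$ with $\delta\le1/2$, then
\[
\nabla f_\xi(x)=A'e+B'\xi,\qquad |A'-A(r)|\le C\delta A(r),\qquad |B'-B(r)|\le C\delta B(r).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{A:cone}.
\end{proof}

The errors in the third item are relative and uniform in $r$. This is what allows us to handle queries of arbitrary norm.

\begin{theorem}[Lower bound]\label{T:lower}
Fix $T$ and the parameters of the cone problem.
\begin{enumerate}
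\item Let $w$ be continuous and nondecreasing with $0<w\le B/A$, and let $(r_t)$ be the $w$-sequence. Draw $x_*$ uniformly from the sphere of radius $D$ around $x_0$. For every $\eta\in(0,1)$ and all large enough $d$, every algorithm satisfies
\[
\mathbb P\big(\|q_T-x_*\|\ge(1-\eta)r_T\big)\ge1-\eta .
\]
\item Let $\rho=0$, $a=m+(L-m)\sin^2\alpha\ge\mu$ and $\|x_0-x_*\|=D$. Given step-sizes, define $s_0=D$ and $s_{t+1}=\Psi(s_t,\gamma_t,a)^{1/2}$. Then \eqref{SGD} satisfies $\liminf_{d\to\infty}\E\|x_T-x_*\|^2\ge s_T^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{A:lower}.
\end{proof}

\section{Exact Bounds for Convex Components}\label{S:convex}

In this section $m=0$, and we write $\beta=\beta(\mu)=\mu\sqrt{\kappa-1}$.

\subsection{Optimal Step-Sizes}

\begin{theorem}[Exact minimax risk]\label{T:main}
Let $m=0$, and let $(r_t)$ and $(\gamma_t)$ be given by \eqref{eq:main}. For every $T\ge0$,
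\[
\Risk_T=r_T^2,
\]
and \eqref{SGD} with these step-sizes satisfies $\E\|x_T-x_*\|^2\le r_T^2$ under Assumption~\ref{Ass}.
\end{theorem}

\begin{proof}
Here $w_a(r)=\sigma/a+r\sqrt{L/a-1}$ is decreasing in $a$. Theorem~\ref{T:upper} with $w=w_\mu$ and $a_t=\mu$ therefore gives the upper bound, with the step-sizes in \eqref{eq:main}.

For the lower bound, fix $a\in(\mu,L)$ and take the cone problem with $\rho=0$ and $L\sin^2\alpha=a$. By Lemma~\ref{L:cone}, it satisfies Assumption~\ref{Ass} for large $d$, and $B/A=w_a$. Letting $\eta\to0$ in Theorem~\ref{T:lower} shows that $\sqrt{\Risk_T}$ is at least the $T$-th term of the $w_a$-sequence. This term tends to $r_T$ as $a\downarrow\mu$.
\end{proof}

The optimal step-sizes are constant and equal to $1/L$ when $\sigma=0$. When $\sigma>0$, they decrease and are equivalent to $1/(\mu t)$.

\begin{corollary}[Sample complexity]\label{C:complexity}
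Let $m=0$, and let $M$ be the quantity in \eqref{eq:M}. Then
\[
M\le T_\varepsilon\le M+1+\log(D^2/\varepsilon).
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{L:hit} in the appendix to $w=w_\mu$. The integral in that lemma equals $M$.
\end{proof}

\begin{remark}[Neighbouring classes]
The same proof gives the exact risk for every $m$ with $\mu\ge2Lm/(L+m)$, after replacing $\sqrt{\kappa-1}$ by $\beta(\mu)/\mu$. Indeed, $\beta(a)/a$ decreases for $a\ge2Lm/(L+m)$.

In the other direction, Lemma~\ref{L:step} uses strong monotonicity and cocoercivity only between $x$ and $x_*$, and only in expectation. So $r_T^2$ is also the minimax risk of the larger class of stochastic root-finding problems with these two properties, as studied in \cite{Loizou}.
\end{remark}

\subsection{Constant and Decreasing Step-Sizes}

The cone problem is also the worst case for step-sizes that are not tuned. For $\gamma\in(0,2/L)$, define the \emph{noise floor}
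\[
r_\infty(\gamma)=\frac{\sigma}{\sqrt{2\mu/\gamma-\mu^2}-\beta}.
\]

\begin{theorem}[Exact worst case of SGD]\label{T:worst}
Let $m=0$. Given step-sizes, define
\[
s_0=D,\qquad s_{t+1}=\sqrt{(1-\gamma_t\mu)^2s_t^2+\gamma_t^2(\sigma+\beta s_t)^2}.
\]
Then $\Worst_T\ge s_T^2$, with equality whenever $s_0\ge s_1\ge\dots\ge s_T$. In particular, $\Worst_T=s_T^2$ for all $T$ if $2/L>\gamma_0\ge\gamma_1\ge\dots>0$ and $D\ge r_\infty(\gamma_0)$. For a constant step-size $\gamma\in(0,2/L)$ and any $D$, we have $\Worst_T\to r_\infty(\gamma)^2$.
\end{theorem}

\begin{proof}
The lower bound follows from Lemma~\ref{L:cone} and the second item of Theorem~\ref{T:lower}, on letting $a\downarrow\mu$. For the upper bound, we claim that for $r>0$,
\begin{equation}\label{eq:descent}
\Psi(r,\gamma,\mu)\le r^2\quad\Longrightarrow\quad \partial_a\Psi(r,\gamma,\mu)\le0 .
\end{equation}
We may assume $\gamma>0$. With $\nu=\beta+\sigma/r$, the hypothesis reads $\gamma(\mu^2+\nu^2)\le2\mu$. The derivative of $a\mapsto\beta(a)$ at $\mu$ is $(\beta^2-\mu^2)/(2\mu\beta)$. Since $\nu\ge\beta$, we obtain
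\[
\frac{\mu}{\gamma r^2}\,\partial_a\Psi(r,\gamma,\mu)
=\gamma\Big(2\mu^2+\nu\beta-\frac\nu\beta\mu^2\Big)-2\mu
\le\gamma(\mu^2+\nu^2)-2\mu\le0 .
\]
This proves \eqref{eq:descent}. By concavity in $a$, the inequality $s_{t+1}\le s_t$ implies $\max_a\Psi(s_t,\gamma_t,a)=s_{t+1}^2$. Lemma~\ref{L:step} then gives $\Worst_T\le s_T^2$.

For $\gamma\in(0,2/L)$, the map $r\mapsto\Psi(r,\gamma,\mu)^{1/2}$ is nondecreasing and fixes $r_\infty(\gamma)$. It is a contraction with factor $\sqrt{1-\gamma\mu(2-\gamma L)}$. Hence $s_t\ge r_\infty(\gamma_t)$ implies
\[
s_t\ge s_{t+1}\ge r_\infty(\gamma_t)\ge r_\infty(\gamma_{t+1}),
\]
which proves the statement on decreasing step-sizes. For a constant step-size, $s_T\to r_\infty(\gamma)$. This gives the limit when $D\ge r_\infty(\gamma)$. For smaller $D$, it suffices to add that $\Worst_T$ is nondecreasing in $D$.
\end{proof}

\subsection{Optimal Bias and Variance}

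We now describe all the bounds \eqref{eq:bv}. We write $r_T(D,\sigma)$ to display the dependence of \eqref{eq:main} on $D$ and $\sigma$.

\begin{corollary}[Achievable bias--variance pairs]\label{C:frontier}
Let $m=0$, $T\ge1$ and $b,v\in[0,\infty)$. The following are equivalent.
\begin{enumerate}
\item In each dimension, some algorithm guarantees $\E\|q_T-x_*\|^2\le b\|x_0-x_*\|^2+v\sigma_*^2$, whatever the values of $\|x_0-x_*\|$ and $\sigma_*$.
\item We have $r_T(D,\sigma)^2\le bD^2+v\sigma^2$ for all $D,\sigma>0$.
\item There are step-sizes for which \eqref{SGD} has the guarantee in the first item.
\end{enumerate}
These conditions force $b>(1-1/\kappa)^T$.
\end{corollary}

\begin{proof}
See Appendix~\ref{A:frontier}.
\end{proof}

\section{Sharp Bounds for Strongly Convex Components}\label{S:strong}

In this section $m=\mu$. Under interpolation, every sample now determines $x_*$, so a lower bound cannot rest on rarely drawn components. We put
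\[
\chi=\frac{L-\mu}{2\sqrt{L\mu}},\qquad \phi=\frac{L-\mu}{L+\mu},\qquad\text{so that}\quad \frac{\chi^2}{1+\chi^2}=\phi^2 .
\]

\begin{theorem}[Minimax risk, strongly convex components]\label{T:strong}
Let $m=\mu$. Let $(\underline r_t)$ and $(\bar r_t)$ be the $w$-sequences of
\[
\underline w(r)=\max\{\sigma/\mu,\ \chi r\}\qquad\text{and}\qquad \bar w(r)=\sigma/\mu+\chi r .
\]
Then $\underline r_T^2\le\Risk_T\le\bar r_T^2$, and \eqref{SGD} achieves the upper bound. In particular:
\begin{enumerate}
\item If $\sigma=0$, then $\Risk_T=\phi^{2T}D^2$, and this is attained by \eqref{SGD} with $\gamma=2/(L+\mu)$.
\item With $\Lambda=\log(D^2/\varepsilon)$ and $M=\chi^2\Lambda+\frac{\sigma^2}{\mu^2}\big(\frac1\varepsilon-\frac1{D^2}\big)$, we have
\[
(1-\Lambda^{-1/2})M\le T_\varepsilon\le(1+2\Lambda^{-1/2})M+\Lambda+1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The function $\beta(a)^2/a^2=(1-\mu/a)(L/a-1)$ is a concave quadratic in $1/a$. Its maximum is $\chi^2$, attained at $a=2L\mu/(L+\mu)$. Hence $w_a\le\bar w$ for all $a$, and Theorem~\ref{T:upper} gives the upper bound. When $\sigma=0$, its step-size is $2/(L+\mu)$.

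For the lower bound, take the cone problem with $\tan^2\alpha=\mu/L$ and $\rho=\sigma/\sqrt{L\mu}$. It satisfies Assumption~\ref{Ass} in every dimension. With $\theta=(1-\rho/r)_+\in[0,1]$, we have
\[
A(r)=\mu(1+\phi\theta),\qquad B(r)=\sigma+\phi\theta\sqrt{L\mu}\,r .
\]
If $\theta>0$, then $\sqrt{L\mu}\,r>\sigma$. So $B(r)\ge\sigma(1+\phi\theta)$ in all cases, that is, $B/A\ge\sigma/\mu$. Moreover $\sigma\ge(1-\theta)\sqrt{L\mu}\,r$, which yields $B(r)\ge\phi\sqrt{L\mu}\,r$. Therefore $B(r)/A(r)\ge\phi\sqrt\kappa\,r/(1+\phi)=\chi r$. Theorem~\ref{T:lower} now applies with $w=\underline w$.

The first item follows because $\underline w=\bar w$ when $\sigma=0$. For the second, put $J=\frac{\chi\sigma}{\mu}(\varepsilon^{-1/2}-D^{-1})$, and note that $\underline w(r)^2\ge\sigma^2/\mu^2+\chi^2r^2-\chi\sigma r/\mu$. Lemma~\ref{L:hit} gives
\[
M-2J\le T_\varepsilon\le M+4J+\Lambda+1 .
\]
Finally, $2J\sqrt\Lambda\le M$ by the inequality of arithmetic and geometric means.
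\end{proof}

Thus, as $\kappa\to\infty$ and $D^2/\varepsilon\to\infty$, uniformly in $\sigma$,
\[
T_\varepsilon=(1+o(1))\Big(\frac\kappa4\log\frac{D^2}\varepsilon+\frac{\sigma^2}{\mu^2\varepsilon}\Big).
\]

\begin{remark}[Related works]
The upper bound in the first item is proved in \cite{CKPG}, where it is called optimal because gradient descent attains it. Theorem~\ref{T:strong} shows that it is optimal among all algorithms. With exact gradients, the factor $\phi^2$ improves to $(1-\kappa^{-1/2})^2$ \cite{TD}. None of this gain survives sampling, even without noise at the solution.
\end{remark}

The variance coefficient in the bias-optimal bound of \cite{CKPG} diverges as $\gamma\to2/(L+\mu)$. This singularity disappears if bias and noise are added at the level of the root mean square.

\begin{theorem}[Exact noise floor]\label{T:floor}
Let $m=\mu$, and take a constant step-size $\gamma\in(0,2/L)$. Put $\phi_\gamma=\max\{1-\gamma\mu,\ \gamma L-1\}$ and $\bar r_\infty=\sigma\sqrt{\gamma/(\mu(2-\gamma L))}$. Then
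\[
\sqrt{\Worst_T}\le\phi_\gamma^T\,(D-\bar r_\infty)_++\bar r_\infty
\qquad\text{and}\qquad
\lim_{T\to\infty}\Worst_T=\frac{\gamma\sigma^2}{\mu(2-\gamma L)} .
\]
\end{theorem}

\begin{proof}
Let $c=(L+\mu)/2$ and $\ell=(L-\mu)/2$. Write $a=c-\ell\cos\vartheta$ with $\vartheta\in[0,\pi]$, so that $\beta(a)=\ell\sin\vartheta$. Then
\[
\Psi(r,\gamma,a)=(1-\gamma c)^2r^2+\gamma^2\sigma^2+\gamma^2\ell^2r^2+2\gamma\ell r\big[(1-\gamma c)r\cos\vartheta+\gamma\sigma\sin\vartheta\big].
\]
Maximizing over $\vartheta$ gives $\max_a\Psi(r,\gamma,a)=\Gamma(r)^2$, where
\[
\Gamma(r)=\gamma\ell r+\sqrt{(1-\gamma c)^2r^2+\gamma^2\sigma^2}.
\]
The map $\Gamma$ is nondecreasing and has Lipschitz constant $\gamma\ell+|1-\gamma c|=\phi_\gamma<1$. It fixes $\bar r_\infty$, because $(1-\gamma\ell)^2-(1-\gamma c)^2=\gamma\mu(2-\gamma L)$. Lemma~\ref{L:step} yields the first claim.

For the limit we may assume $\sigma>0$. The maximizer $a$ at $r=\bar r_\infty$ then lies in $(\mu,L)$. For this $a$, the map $r\mapsto\Psi(r,\gamma,a)^{1/2}$ fixes $\bar r_\infty$. It has Lipschitz constant $((1-\gamma a)^2+\gamma^2\beta(a)^2)^{1/2}\le\phi_\gamma$. The second item of Theorem~\ref{T:lower} therefore gives $\Worst_T\ge s_T^2\to\bar r_\infty^2$.
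\end{proof}

\section{Stochastic Proximal Algorithm}\label{S:prox}

The stochastic proximal algorithm iterates $x_{t+1}=\prox_{\lambda_tf_{i_t}}(x_t)$. To cover it, we enlarge the oracle. Along with $q_t$, the algorithm now chooses $\lambda_t\in[0,\infty)$. It receives
\[
p_t=\prox_{\lambda_tf_{i_t}}(q_t),\qquad f_{i_t}(p_t),\qquad \nabla f_{i_t}(p_t).
\]
The choice $\lambda_t=0$ gives back the previous oracle.

\begin{theorem}[Proximal steps do not improve the risk]\label{T:prox}
Let $m=0$. With the enlarged oracle, the minimax risk is still $r_T^2$, as given by \eqref{eq:main}.
\end{theorem}

\begin{proof}
Only the lower bound needs a proof. Since $p_t=q_t-\lambda_t\nabla f_{i_t}(p_t)$, the answer amounts to a value and a gradient. We use the cone problems from the proof of Theorem~\ref{T:main}. It suffices to check properties (P1) and (P2) of Appendix~\ref{A:lower} for the new answer. Property (P1) holds by symmetry.

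For (P2), put $P_\xi=\mathrm{Id}-\proj_{K_\xi}$. We have $P_\xi(y-\tau P_\xi(y))=(1-\tau)P_\xi(y)$ for $\tau\in[0,1]$. It follows that the gradient returned at $(q,\lambda)$ is
\[
g=\sigma\xi+\frac{L}{1+\lambda L}P_\xi(e-\lambda\sigma\xi),\qquad e=q-x_* .
\]
Suppose that $e\neq0$ and $|\langle e,\xi\rangle|\le\delta\|e\|$, with $\delta\le\cos\alpha$. Put $n=\sin\alpha\,e_\perp/\|e_\perp\|+\cos\alpha\,\xi$. For $\tau\ge0$, the point $y=e-\tau\xi$ satisfies $\langle y,\xi\rangle\sin\alpha\le\|e_\perp\|\cos\alpha$. Its projection on the half-space $\{\langle n,\cdot\rangle\le0\}\supset K_\xi$ thus belongs to $K_\xi$. Hence
\[
P_\xi(e-\tau\xi)=(\langle n,e\rangle-\tau\cos\alpha)_+\,n .
\]
So $g=\theta\nabla f_\xi(q)+(1-\theta)\sigma\xi$ for some $\theta\in[0,1]$, with $\theta>0$ if $\sigma=0$. In the notation of Lemma~\ref{L:cone}, $g=\theta A'e+(\theta B'+(1-\theta)\sigma)\xi$. For small $\delta$, the second coefficient is positive and the ratio of the two coefficients is at most $A'/B'$. This is (P2).
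\end{proof}

\section{Conclusion and Perspectives}

For smooth convex components with a strongly convex average, the minimax mean squared error is given by the recursion \eqref{eq:main}, and plain SGD attains it. The same cone problems give the exact worst case of SGD for the usual schedules, and the optimal trade-off between bias and variance.

\textbf{Future Work.} The following questions remain open.
\begin{itemize}
\item For $m=\mu$ and $\sigma>0$, the two bounds of Theorem~\ref{T:strong} do not coincide. We do not know whether SGD is exactly optimal there.
\item For $m=0$, our proofs place the minimax function value gap between $\frac\mu2r_T^2$ and $\frac L2r_T^2$. We do not obtain its exact value, nor that of the merely convex problem.
\item Our lower bounds do not cover methods that query a sample more than once, such as variance reduction on a finite sum.
\item The optimal step-sizes depend on $\mu$, $L$ and $\sigma/D$. The exact cost of not knowing these constants is still to be determined.
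\end{itemize}

\appendix
\section{Proofs of Main Results}\label{A}

\subsection{Cone Problems (Proof of Lemma~\ref{L:cone})}\label{A:cone}

The function $\frac12\dist^2(\cdot,K_\xi)$ is convex, and its gradient $P_\xi=\mathrm{Id}-\proj_{K_\xi}$ is $1$-Lipschitz. Thus $f_\xi$ is $L$-smooth and $m$-strongly convex, with
\[
\nabla f_\xi(x)=me+(L-m)P_\xi(e)+\sigma\xi .
\]
Since $0\in K_\xi$, we have $\nabla f_\xi(x_*)=\sigma\xi$. This vector has mean zero and norm $\sigma$, which proves the first item.

Next, suppose that $e\perp\xi$ and $\|e\|=r>0$. Put $n=\sin\alpha\,e/r+\cos\alpha\,\xi$. We claim that
\begin{equation}\label{eq:perp}
P_\xi(e)=(r-\rho)_+\sin\alpha\;n,\qquad\text{and hence}\qquad\nabla f_\xi(x)=A(r)e+B(r)\xi .
\end{equation}
If $r\le\rho$, then $e\in K_\xi$ and the claim holds. Otherwise, $K_\xi$ lies in the half-space $\{y:\langle n,y\rangle\le\rho\sin\alpha\}$. The projection of $e$ on this half-space is $p=e-(r-\rho)\sin\alpha\,n$. It satisfies
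\[
\langle p,\xi\rangle=-(r-\rho)\sin\alpha\cos\alpha,\qquad \|p_\perp\|-\rho=(r-\rho)\cos^2\alpha,
\]
so $p\in K_\xi$. This proves \eqref{eq:perp}.

Now let $\|e\|=r>0$ and $|\langle e,\xi\rangle|\le\delta r$ with $\delta<1$. The vector $\tilde e=re_\perp/\|e_\perp\|$ is orthogonal to $\xi$, has norm $r$, and satisfies $\|e-\tilde e\|\le2\delta r$.

For the second item, let $\rho=0$. Then $\E\dist^2(e,K_\xi)$ is rotation invariant and $2$-homogeneous in $e$, so it is a multiple of $\|e\|^2$. For a unit vector $e$, comparison with $\tilde e$ and \eqref{eq:perp} give
\[
|\dist(e,K_\xi)-\sin\alpha|\le2|\langle e,\xi\rangle| .
\]
Since $\E\langle e,\xi\rangle^2=1/d$, the multiple tends to $\sin^2\alpha$.

For the third item, let $\delta\le1/2$ and $\Delta=\nabla f_\xi(x)-A(r)e-B(r)\xi$. Apply \eqref{eq:perp} at $\tilde e$, and use $L$-smoothness and $A\le L$. This gives $\|\Delta\|\le4L\delta r$.

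The reflection through $\spn(e,\xi)$ preserves both $e$ and $K_\xi$, so $P_\xi(e)$ lies in that plane. We may therefore write $\Delta=c_1e/r+c_2\xi$. As $\delta\le1/2$, we have $c_1^2+c_2^2\le2\|\Delta\|^2$, whence $|c_1|,|c_2|\le6L\delta r$. Our convention on $\rho$ ensures that $A(r)$ and $B(r)/r$ are bounded below by a positive constant $c_0$. The claim follows with $C=6L/c_0$. \qed

\subsection{Lower Bound (Proof of Theorem~\ref{T:lower})}\label{A:lower}

We start with the first item. By translation, we take $x_0=0$. Our estimates do not depend on the algorithm, so we may condition on its seed and assume it deterministic. Let $\xi_t$ be the $t$-th sample, and let $(y_t,g_t)$ be the value and gradient returned at $q_t$. We only use two properties of the oracle.

\begin{itemize}
\item[(P1)] Let $O$ be an orthogonal map that fixes $q_t$. Replacing $(x_*,\xi_t)$ by $(Ox_*,O\xi_t)$ replaces $(y_t,g_t)$ by $(y_t,Og_t)$.
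\item[(P2)] For all small enough $\delta>0$, the following holds. If $e=q_t-x_*\ne0$ and $|\langle e,\xi_t\rangle|\le\delta\|e\|$, then $g_t=A'e+B'\xi_t$ with
\[
B'>0\qquad\text{and}\qquad 0\le\frac{A'}{B'}\le\frac{1+C\delta}{(1-C\delta)\,w(\|e\|)} .
\]
\end{itemize}
Property (P1) is clear from \eqref{eq:cone}, and (P2) follows from Lemma~\ref{L:cone}. Define
\[
V_t=\spn\{q_s,g_s:s<t\},\qquad \tilde V_t=V_t+\R q_t,\qquad R_t=\dist(x_*,V_t),\qquad \tilde R_t=\dist(x_*,\tilde V_t).
\]
Then $R_0=D$ and $\|q_t-x_*\|\ge\tilde R_t$. Let $\mathcal F_t$ be the $\sigma$-algebra generated by the first $t$ answers.

\textbf{Step 1: symmetry of the posterior.} We claim that, given $\mathcal F_t$, the law of $x_*$ is invariant under all orthogonal maps that fix $V_t$ pointwise.

We use the following fact. Suppose that the law of a pair $(X,Y)$ is invariant under a compact group $G$ acting linearly on both variables. Then, for almost every $y$, the law of $X$ given $Y=y$ is invariant under the stabilizer of $y$. Indeed, if $\pi(\cdot\,|\,y)$ is a version of this conditional law, then so is $\pi(O\,\cdot\,|\,Oy)$ for each $O\in G$. The Haar average of these kernels is again a version, and it is equivariant.

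The claim holds for $t=0$. Assume it at time $t$ and condition on $\mathcal F_t$. This fixes $q_t$ and the group $G$ of orthogonal maps that fix $\tilde V_t$ pointwise. The sample $\xi_t$ is uniform and independent of $(\mathcal F_t,x_*)$. By (P1), the conditional law of $(x_*,y_t,g_t)$ is invariant under $(x,y,g)\mapsto(Ox,y,Og)$ for $O\in G$. The stabilizer of $(y_t,g_t)$ in $G$ consists of the orthogonal maps that fix $V_{t+1}$ pointwise. The fact above thus gives the claim at time $t+1$.

\textbf{Step 2: a likely event.} Let $d>2T$. Let $v_t$ be the unit vector along the projection of $q_t$ on $V_t^\perp$, with $v_t=0$ if that projection vanishes. Then $\tilde R_t^2=R_t^2-\langle v_t,x_*\rangle^2$.

The vector $v_t$ is $\mathcal F_t$-measurable, and $\dim V_t^\perp\ge d-2T$. With the convention $0/0=0$, Step~1 gives
\[
\E\big[\langle v_t,x_*\rangle^2/R_t^2\big]\le\frac1{d-2T}.
\]
For $t<T$, the space $\tilde V_t+\R x_*$ is independent of $\xi_t$ and has dimension at most $2T$. The projection $\Pi_t$ on this space therefore satisfies $\E\|\Pi_t\xi_t\|^2\le2T/d$. By Markov's inequality, the event
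\[
\mathcal E=\big\{\tilde R_t\ge(1-\delta)R_t\text{ for all }t\le T\big\}\cap\big\{\|\Pi_t\xi_t\|\le\delta\text{ for all }t<T\big\}
\]
fails with probability at most $\frac{T+1}{\delta^2(d-2T)}+\frac{2T^2}{\delta^2d}$.

\textbf{Step 3: the progress made by one answer.} Work on $\mathcal E$, and let $t<T$ be such that $S=\tilde R_t$ is positive. Let $u$ be the projection of $e=q_t-x_*$ on $\tilde V_t^\perp$. It is also the projection of $-x_*$, so $\|u\|=S$.

Write the projection of $\xi_t$ on $\tilde V_t^\perp$ as $c\,u/S+\zeta$, with $\zeta\perp u$. Then $|c|\le\delta$ and $\|\zeta\|^2\ge1-\delta^2$. Since $e\in\tilde V_t+\R x_*$, property (P2) applies. The projection of $g_t$ on $\tilde V_t^\perp$ is
\[
(A'S+B'c)\,\frac uS+B'\zeta .
\]
Now $R_{t+1}$ is the distance from $u$ to the line spanned by this vector. Using $w(\|e\|)\ge w(S)$, we obtain
\[
\frac1{R_{t+1}^2}=\frac1{S^2}+\frac{(A'/B'+c/S)^2}{\|\zeta\|^2}
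\le\frac1{S^2}+\frac1{1-\delta^2}\Big(\frac{1+C\delta}{(1-C\delta)\,w(S)}+\frac\delta S\Big)^2 .
\]
Denote the right-hand side by $\Phi_\delta(S)^{-2}$. The function $\Phi_\delta(S)$ is positive, nondecreasing in $S$, and jointly continuous in $(\delta,S)$. Moreover $\Phi_0(r_t)=r_{t+1}$.

Put $r^\delta_0=D$ and $r^\delta_{t+1}=\Phi_\delta((1-\delta)r^\delta_t)$. By induction, $R_t\ge r_t^\delta$ on $\mathcal E$, so that
\[
\|q_T-x_*\|\ge(1-\delta)\,r_T^\delta\qquad\text{on }\mathcal E .
\]
As $\delta\to0$, we have $r_T^\delta\to r_T$. Choose $\delta$ such that $(1-\delta)r_T^\delta\ge(1-\eta)r_T$, and then $d$ so large that $\mathbb P(\mathcal E)\ge1-\eta$. This proves the first item.

\textbf{Step 4: the iterates of SGD.} For the second item, write $e_t=x_t-x_*$. Note that $s_t>0$ for all $t$, because $\beta(a)>0$. Suppose that $\|e_t\|\to s_t$ in probability as $d\to\infty$. Since $\xi_t$ is independent of $e_t$, we also have $\langle e_t,\xi_t\rangle\to0$ in probability.

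By Lemma~\ref{L:cone}, with probability tending to one,
\[
e_{t+1}=(1-\gamma_tA')e_t-\gamma_tB'\xi_t ,
\]
where $A'\to a$ and $B'\to\sigma+\beta(a)s_t$ in probability. Hence $\|e_{t+1}\|\to s_{t+1}$ in probability. Induction and Fatou's lemma conclude the proof. \qed

\subsection{Sample Complexity}

\begin{lemma}[Hitting time]\label{L:hit}
Let $w$ be positive, continuous and nondecreasing, with $w(r)/r$ nonincreasing. Let $0<\varepsilon<D^2$, and put
\[
I=\int_{1/D^2}^{1/\varepsilon}w(u^{-1/2})^2\,du .
\]
The first index $T$ at which the $w$-sequence satisfies $r_T^2\le\varepsilon$ obeys $I\le T\le I+\log(D^2/\varepsilon)+1$.
\end{lemma}

\begin{proof}
Let $u_t=r_t^{-2}$, and let $H$ be a primitive of the nonincreasing function $u\mapsto w(u^{-1/2})^2$. Since $u_{t+1}-u_t=w(r_t)^{-2}$, we have
\[
1\ge H(u_{t+1})-H(u_t)\ge\frac{w(r_{t+1})^2}{w(r_t)^2}\ge\frac{u_t}{u_{t+1}}\ge1-\log\frac{u_{t+1}}{u_t}.
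\]
Summing the first inequality over $t<T$ gives $T\ge I$. The other inequalities show that $H(u_t)+\log u_t$ grows by at least $1$ at each step. Hence $T$ is finite, and $u_{T-1}<1/\varepsilon$ yields $T-1\le I+\log(D^2/\varepsilon)$.
\end{proof}

\subsection{Bias--Variance Pairs (Proof of Corollary~\ref{C:frontier})}\label{A:frontier}

The third statement trivially implies the first. The first implies the second by Theorem~\ref{T:main}. It remains to prove that the second implies the third.

Put $\varphi(y)=r_T(\sqrt y,1)^2$. This is a smooth function of $y>0$, and $r_T(D,\sigma)^2=\sigma^2\varphi(D^2/\sigma^2)$ by homogeneity.

We first show that SGD achieves every tangent line of $\varphi$. Fix $y_0>0$, and let $(r_t)$ and $(\gamma_t)$ be given by \eqref{eq:main} with $D=\sqrt{y_0}$ and $\sigma=1$. Put $\theta_t=1/(\beta r_t)$. On a problem with any value of $\sigma_*$, Lemma~\ref{L:step} and Young's inequality give
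\[
\E\|x_{t+1}-x_*\|^2\le\max_{a\in[\mu,L]}Q_t(a)\;\E\|x_t-x_*\|^2+\gamma_t^2(1+\theta_t^{-1})\,\sigma_*^2,
\]
where $Q_t(a)=(1-\gamma_ta)^2+\gamma_t^2(1+\theta_t)\,a(L-a)$.

The function $Q_t$ is concave. Moreover $r_t^2Q_t'(\mu)=\partial_a\Psi(r_t,\gamma_t,\mu)$, where $\Psi$ is taken with $\sigma=1$, and this is nonpositive by \eqref{eq:descent}. So the maximum of $Q_t$ is $Q_t(\mu)$. By the choice of $\theta_t$,
\[
Q_t(\mu)\,r_t^2+\gamma_t^2(1+\theta_t^{-1})=r_{t+1}^2 .
\]
Unrolling the inequality, we get a bound \eqref{eq:bv} with coefficients $(b_0,v_0)$ such that $b_0y_0+v_0=\varphi(y_0)$. By Theorem~\ref{T:main}, $\varphi(y)\le b_0y+v_0$ for all $y>0$. Hence $b_0=\varphi'(y_0)$.

Now assume the second statement, which says that $\varphi(y)-by\le v$ for all $y>0$. If $b\ge1$, zero step-sizes suffice, so let $b<1$. As $y\to0$, we have $\varphi(y)/y\to1$. So $\varphi(y)-by$ is positive near zero and tends to zero there.

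Each step of \eqref{eq:main} has positive partial derivatives in $r_t$ and in $\sigma$. The map $\sigma\mapsto r_T(1,\sigma)^2$ therefore has a derivative $c>0$ at $\sigma=0$, and
\[
\varphi(y)=(1-1/\kappa)^Ty+(c+o(1))\sqrt y\qquad\text{as }y\to\infty .
\]
This forces $b>(1-1/\kappa)^T$, and then $\varphi(y)-by\to-\infty$. So $\varphi(y)-by$ attains its maximum at some $y_0>0$. The step-sizes built above for this $y_0$ have $b_0=b$ and $v_0=\varphi(y_0)-by_0\le v$. \qed

\end{document}
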